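\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Separating maps on arbitrary noncommutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M,\N$ be arbitrary von Neumann algebras and let $0<p<\infty$. We prove that the bounded separating (i.e., disjointness preserving) maps $T\colon L^p(\M)\to L^p(\N)$ are the maps $\varphi^{1/p}\mapsto w(\varphi\circ\Phi)^{1/p}$, where $w$ is a partial isometry and $\Phi\colon\N\to\M$ is a normal positive module map over a Jordan homomorphism. This classifies all isometries between noncommutative $L^p$-spaces for $p\neq2$ and answers two questions of Sherman. We then compute the norm of every matrix amplification of $T$ and, for $p\geq1$, of every $S^1_m$-valued amplification. The resulting characterizations of completely bounded and of $S^1$-bounded separating maps remove both surjectivity and semifiniteness from a theorem of Le Merdy and Zadeh.
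\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the structure of separating maps $T\colon L^p(\M)\to L^p(\N)$ and the size of their amplifications. Two elements $x,y$ of a noncommutative $L^p$-space are \emph{disjoint} if $x^*y=xy^*=0$, and a linear map is \emph{separating} if it preserves disjointness.

Suppose first that $\M,\N$ are semifinite and $1\leq p<\infty$. Extending Yeadon's theorem on isometries \cite{Y}, Le Merdy and Zadeh \cite{LMZ} and Hong, Ray and Wang \cite{HRW} showed that a bounded separating map factors as $T(x)=wBJ(x)$. Here $w$ is a partial isometry, $J$ is a normal Jordan homomorphism and $B$ is a positive operator commuting with $J(\M)$. The factorization is called direct if $J$ is multiplicative. Le Merdy and Zadeh then proved in \cite{LMZ3} that a \emph{surjective} separating map is $S^1$-bounded (or, when $p\neq2$, completely bounded) exactly when its factorization is direct outside a subhomogeneous summand of $\M$. They also showed by an example that this criterion fails for non-surjective maps. The same criterion for Jordan homomorphisms, which is the case $p=\infty$, is due to Arhancet \cite{A}.

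Our aim is to remove both surjectivity and semifiniteness. The main difficulty is that a general structure theorem has been lacking, even for isometries. Watanabe \cite{W} showed that an isometry yields a Jordan monomorphism. Sherman \cite[Questions 1.1 and 1.3]{Sh} asked whether, for $p\neq 2$, every isometry has a certain canonical form, which he called typical, and whether this form always defines an isometry. He answered both questions when $\M$ is approximately semifinite. The typical form is also known for $p=1$ (see \cite{BW2} and \cite[Section 3]{Sh}), for surjective isometries \cite{Sh2} and for $2$-isometries \cite{JRS}. To our knowledge, the general case has remained open.

We call $(w,\Phi,J)$ an \emph{admissible triple} if $w\in\N$ is a partial isometry, $\Phi\colon\N\to\M$ is a normal positive map, $J\colon\M\to\N$ is a normal Jordan homomorphism, and
\begin{itemize}
\item[(a)] $w^*w=J(1)=s(\Phi)$, the support of $\Phi$;
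\item[(b)] $\Phi\bigl(J(a)y+yJ(a)\bigr)=a\Phi(y)+\Phi(y)a$ for all $a\in\M$ and $y\in\N$.
\end{itemize}

\begin{theoremA}
Let $\M,\N$ be von Neumann algebras and let $0<p<\infty$. The formula
\begin{equation}\label{form}
T(\varphi^{1/p})=w(\varphi\circ\Phi)^{1/p},\qquad\varphi\in\M_*^+,
\end{equation}
defines a bijection between admissible triples and bounded separating maps $T\colon L^p(\M)\to L^p(\N)$. If $p\neq2$, the isometries from $L^p(\M)$ into $L^p(\N)$ are exactly the maps \eqref{form} with $\Phi(1)=1$.
\end{theoremA}

In particular, both of Sherman's questions have a positive answer.

To state the second result, write $J=\pi+\sigma$, where $\pi$ is a $*$-homomorphism and $\sigma$ is an anti-$*$-homomorphism vanishing on the abelian summand of $\M$. We will see that
$$
h_1=\Phi(\pi(1))\qquad\text{and}\qquad h_2=\Phi(\sigma(1))
$$
are positive central elements of $\M$. For each integer $n\geq1$, let $z_n\M$ be the type $\mathrm I_n$ summand of $\M$. Set
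$$
z_\infty=1-\sum_{n\geq1}z_n\qquad\text{and}\qquad d_m=\sum_{1\leq n\leq\infty}\min(n,m)\,z_n\quad(m\geq1).
$$
Let $\norm{T}_m$ be the norm of the entrywise extension of $T$ from $L^p(\M\otimes M_m)$ to $L^p(\N\otimes M_m)$, and let $\norm{T}_{S^1_m}$ be its norm from $L^p(\M;S^1_m)$ to $L^p(\N;S^1_m)$ (see Section 2).

\begin{theoremB}
Let $\M,\N$ be von Neumann algebras, let $0<p<\infty$ and let $T\colon L^p(\M)\to L^p(\N)$ be a bounded separating map. For every $m\geq1$,
$$
\norm{T}_m^p=\norm{h_1+d_m^{\abs{p-2}}h_2}_\infty
\qquad\text{and, if }p\geq1,\qquad
\norm{T}_{S^1_m}^p=\norm{h_1+d_m^{\,p}h_2}_\infty.
$$
Consequently:
\begin{itemize}
\item[(i)] For $p\neq2$, $T$ is completely bounded if and only if $h_2z_\infty=0$ and $\sup_n n^{\abs{p-2}}\norm{h_2z_n}_\infty<\infty$.
\item[(ii)] For $p\geq1$, $T$ is $S^1$-bounded if and only if $h_2z_\infty=0$ and $\sup_n n^{p}\norm{h_2z_n}_\infty<\infty$.
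\end{itemize}
\end{theoremB}

Section 2 collects preliminaries. Theorem A is proved in Section 3, where we also show that boundedness is automatic when $\M$ has no abelian summand. The key step is an elementary identity (Lemma \ref{support}), which makes $T$ a module map for the Jordan product. It allows us to bypass the extension property on which \cite{Sh} relies; we do not decide whether that property holds in general. In Section 4 we prove Theorem B and recover the theorem of \cite{LMZ3} for arbitrary algebras. We end with an example showing that, without surjectivity, complete boundedness and $S^1$-boundedness differ for every $p>1$.

\section{Background}

We work with Haagerup's spaces $L^p(\M)$, $0<p<\infty$, for which we refer to \cite{T,PX}. Their elements are measurable operators affiliated with the core of $\M$. We identify $L^1(\M)$ with $\M_*$ and set $\tr(\varphi)=\varphi(1)$. Thus $\norm{x}_p^p=\tr(\abs{x}^p)$, and the positive cone $L^p(\M)^+$, which spans $L^p(\M)$, consists of the $\varphi^{1/p}$ with $\varphi\in\M_*^+$. For $p<1$, the function $\norm{\cdot}_p^p$ is subadditive. If $\M$ is semifinite, these spaces identify with the tracial ones.

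The left and right supports of $x\in L^p(\M)$ are projections $s_l(x),s_r(x)\in\M$. We use the following standard facts (see \cite{JS,JX}).
\begin{itemize}
\item The closure of $x\M$ is $s_l(x)L^p(\M)$ and the closure of $\M x$ is $L^p(\M)s_r(x)$.
\item If $e_\alpha\uparrow e$ are projections, then $e_\alpha xe_\alpha\to exe$ in $L^p(\M)$.
\item If $x^*x\leq y^*y$, then $x=ay$ for some contraction $a\in\M$.
\end{itemize}
For a map $T$ into $L^p(\N)$, we set $s_l(T)=\bigvee_x s_l(T(x))$ and $s_r(T)=\bigvee_x s_r(T(x))$. The support of a normal positive map $\Phi\colon\N\to\M$ is $s(\Phi)=\bigvee_{\varphi\in\M_*^+}s(\varphi\circ\Phi)$, and $\Phi$ is faithful on $s(\Phi)\N s(\Phi)$.

The core of $\M^{op}$ is the opposite of the core of $\M$. This gives isometric bijections $x\mapsto x^\circ$ from $L^p(\M)$ onto $L^p(\M^{op})$, which reverse products and preserve adjoints and powers of positive elements.

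\begin{lemma}\label{offdiag}
Call $v\in\M$ off-diagonal if $v=ev(1-e)$ for some projection $e$. If $\M$ has no abelian summand, then every contraction of $\M$ is a sum of nine terms, each of which is an off-diagonal contraction or a product of two such elements. In particular, the commutators generate $\M$ as an algebra.
\end{lemma}

\begin{proof}
By the type decomposition and halving, we can write $1=e_1+e_2+e_3$ with projections satisfying $e_1\sim e_2$ and $e_3\precsim e_1$. So there are partial isometries $u_i$ with $u_i^*u_i=e_i$ and $u_iu_i^*\leq1-e_i$. If $a$ is a contraction, then $e_iae_j$ is off-diagonal for $i\neq j$, and $e_iae_i=(e_iau_i^*)u_i$. Finally, $v=ev(1-e)$ implies $v=ev-ve$.
\end{proof}

Jordan homomorphisms are assumed to preserve adjoints. By \cite[Theorem 3.3]{St}, a normal Jordan homomorphism $J\colon\M\to\N$ can be written as $J=\pi+\sigma$, where $\pi$ is a normal $*$-homomorphism, $\sigma$ is a normal anti-$*$-homomorphism and $\pi(1)\sigma(1)=0$. We always arrange that $\sigma(z_1)=0$. The decomposition is then unique, by Lemma \ref{offdiag} and the identity $J(ab)-J(a)J(b)=\sigma(ab-ba)$. For the same reason, $J$ is multiplicative on a summand $z\M$ if and only if $\sigma(z)=0$.

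Next, let $\rho\colon\M\to\N$ be an injective normal $*$-homomorphism and let $E$ be a faithful normal conditional expectation from $\rho(1)\N\rho(1)$ onto $\rho(\M)$. We extend $E$ to $\N$ by $E(y)=E(\rho(1)y\rho(1))$. It is well known (see \cite[Section 2]{JX} and \cite[Section 6]{Sh}) that $\rho$ extends to a $*$-homomorphism $\iota$ between the algebras of measurable operators of the cores, which maps each $L^p(\M)$ isometrically into $L^p(\N)$ and satisfies
$$
\iota(\varphi^{1/p})=(\varphi\circ\rho^{-1}\circ E)^{1/p},\qquad\varphi\in\M_*^+.
$$
In particular, $\iota$ preserves $\tr$. For $p\geq1$, the completely positive isometry $\iota\colon L^p(\M)\to L^p(\N)$ has a completely positive contractive left inverse, namely the adjoint (or preadjoint) of $\iota$ for the conjugate exponent.

Now let $h\in\M$ be positive and central, and let $\pi\colon\M\to\N$ be a normal $*$-homomorphism with kernel $(1-s(h))\M$. Let $E$ be a faithful normal conditional expectation from $\pi(1)\N\pi(1)$ onto $\pi(\M)$. Apply the above to the restriction $\rho$ of $\pi$ to $s(h)\M$, and set
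$$
S(x)=\iota(h^{1/p}x)\quad(x\in L^p(\M)),\qquad\Psi=h\,(\rho^{-1}\circ E)\colon\N\to\M.
$$
We call $S$ a \emph{standard map over $\pi$}. The data $(\pi,E,h)$ and $\Psi$ do not involve $p$, and
\begin{equation}\label{standard}
S(\varphi^{1/p})=(\varphi\circ\Psi)^{1/p},\qquad
\Psi(\pi(a)y\pi(b))=a\Psi(y)b,\qquad s(\Psi)=\pi(1),\qquad\Psi(1)=h.
\end{equation}
An anti-$*$-homomorphism $\sigma\colon\M\to\N$ may be regarded as a $*$-homomorphism on $\M^{op}$. If $S$ is standard over the latter, we call $x\mapsto S(x^\circ)$ an \emph{anti-standard map over $\sigma$}. It satisfies \eqref{standard} with $\sigma$ in place of $\pi$, except that $\Psi(\sigma(a)y\sigma(b))=b\Psi(y)a$.

We consider two norms on $m\times m$ matrices $x=[x_{ij}]$ over $L^p(\M)$. The first is the (quasi-)norm of $L^p(\M\otimes M_m)$, where $M_m$ has its usual trace. The second was introduced in \cite{LMZ2} for $p\geq1$ and semifinite $\M$, and its definition makes sense for any $\M$:
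\begin{equation}\label{S1def}
\norm{x}_{L^p(\M;S^1_m)}=\inf\Bignorm{\sum_{i,l}a_{il}a_{il}^*}_p^{1/2}\Bignorm{\sum_{l,j}b_{lj}^*b_{lj}}_p^{1/2}.
\end{equation}
The infimum runs over all factorizations $x_{ij}=\sum_la_{il}b_{lj}$ in $L^{2p}(\M)$ for which the two sums converge. We assume $p\geq1$ whenever the second norm is used. A map $T$ is \emph{completely bounded} if $\norm{T}_{cb}=\sup_m\norm{T}_m$ is finite, and \emph{$S^1$-bounded} if $\norm{T}_{S^1}=\sup_m\norm{T}_{S^1_m}$ is finite.

Write $x^t=[x_{ji}]$ and $\Tr x=\sum_ix_{ii}\in L^p(\M)$. Then
\begin{equation}\label{block}
\norm{x}_{L^p(\M;S^1_m)}^p=\inf\left\{\tfrac12\bigl(\norm{\Tr A}_p^p+\norm{\Tr B}_p^p\bigr)\,:\,
\begin{pmatrix}A&x\\x^*&B\end{pmatrix}\in L^p(\M\otimes M_{2m})^+\right\}.
\end{equation}
Indeed, a factorization $x=ab$ gives a positive block matrix with $A=aa^*$ and $B=b^*b$. Conversely, the first $m$ rows and the last $m$ columns of the square root of a positive block matrix give such a factorization. Replacing $(A,B)$ by $(tA,t^{-1}B)$ and optimizing over $t>0$ turns the arithmetic mean into the geometric mean.

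\begin{lemma}\label{norms}
Each of the two norms has the following properties.
\begin{itemize}
\item[(i)] $\norm{[ax_{ij}]}\leq\norm{a}_\infty\norm{x}$ for $a\in\M$.
\item[(ii)] $\norm{x}^p=\norm{zx}^p+\norm{(1-z)x}^p$ for every central projection $z\in\M$.
\item[(iii)] $\norm{[\iota(x_{ij})]}=\norm{x}$ for every embedding $\iota$ as above.
\item[(iv)] $\norm{[x_{ij}^\circ]}=\norm{x^t}$, the left-hand side being computed over $\M^{op}$.
\end{itemize}
\end{lemma}

\begin{proof}
For the first norm, (i) and (ii) are clear, and (iii) holds because $\iota$ is a $*$-homomorphism preserving $\tr$. Property (iv) comes from the $*$-isomorphism $[a_{ij}^\circ]\mapsto[a_{ji}]^\circ$ of $\M^{op}\otimes M_m$ onto $(\M\otimes M_m)^{op}$.

For the second norm, (i) and (iv) follow from \eqref{S1def}, since $x_{ij}^\circ=\sum_la_{il}^\circ b_{lj}^\circ$ means that $x_{ji}=\sum_lb_{li}a_{jl}$. Cutting the block matrices in \eqref{block} by $z$ and $1-z$ gives (ii). By \eqref{block} again, completely positive contractions do not increase the norm. Applying this to $\iota$ and to its left inverse gives (iii).
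\end{proof}

\section{The structure of separating maps}

In this section we prove Theorem A. Throughout, $0<p<\infty$ and $\M,\N$ are arbitrary. We say that a linear map $T\colon L^p(\M)\to L^p(\N)$ is \emph{separating on the positive cone} if it takes disjoint positive elements to disjoint elements. For such a map and a projection $e\in\M$, set
$$
K(e)=\bigvee_{x\in eL^p(\M)e}s_l(T(x)),\qquad J(e)=\bigvee_{x\in eL^p(\M)e}s_r(T(x)).
$$
Thus $K(1)=s_l(T)$ and $J(1)=s_r(T)$. The use of support projections goes back to \cite{Y}. The point of the next lemma is that it needs neither a trace nor continuity.

\begin{lemma}\label{support}
Let $T$ be linear and separating on the positive cone. If $e,f$ are orthogonal projections, then $J(e)J(f)=0$ and $J(e+f)=J(e)+J(f)$, and likewise for $K$. Moreover, for every projection $e$,
\begin{equation}\label{proj}
T(ex+xe)=K(e)T(x)+T(x)J(e),\qquad x\in L^p(\M).
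\end{equation}
\end{lemma}

\begin{proof}
Let $ef=0$. The spaces $eL^p(\M)e$ and $fL^p(\M)f$ are spanned by positive elements, so $J(e)J(f)=K(e)K(f)=0$. We claim that
\begin{equation}\label{corner}
T(x)=K(e)T(x)J(f)+K(f)T(x)J(e),\qquad x\in eL^p(\M)f+fL^p(\M)e.
\end{equation}
By linearity we may assume that $x=u+u^*$ with $u\in eL^p(\M)f$. Let $u=v\abs{u}$ be the polar decomposition and let $g=v^*v\leq f$. Since $gv=0$, we have $(tv+g)^*(v-tg)=0$ for every real $t$. Hence the positive elements
\begin{align*}
(tv+g)\abs{u}(tv+g)^*&=t^2\abs{u^*}+tx+\abs{u},\\
(v-tg)\abs{u}(v-tg)^*&=\abs{u^*}-tx+t^2\abs{u}
\end{align*}
are disjoint. Set $X_1=T(\abs{u^*})$, $X_2=T(\abs{u})$ and $Y=T(x)$. Then $t^2X_1+tY+X_2$ and $X_1-tY+t^2X_2$ are disjoint for all real $t$. Comparing the coefficients of $t^2$ and of $t$ in the two products, we get
$$
Y^*Y=X_1^*X_1+X_2^*X_2,\qquad YY^*=X_1X_1^*+X_2X_2^*,\qquad X_2^*Y=Y^*X_1.
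$$
Recall that $X_1=K(e)X_1J(e)$ and $X_2=K(f)X_2J(f)$. The first two identities therefore give
$$
Y=Y(J(e)+J(f))=(s_l(X_1)+s_l(X_2))Y.
$$
In particular, $K(e)Y=s_l(X_1)Y$ and $K(f)Y=s_l(X_2)Y$. The third identity and its adjoint give $X_2^*YJ(f)=0$ and $X_1^*YJ(e)=0$. Hence $K(f)YJ(f)=K(e)YJ(e)=0$, which proves \eqref{corner}.

By \eqref{corner}, $J(e+f)\leq J(e)+J(f)$, and the reverse inequality is clear. The same holds for $K$. Now take $f=1-e$. The two sides of \eqref{proj} equal $2T(x)$ on $eL^p(\M)e$, vanish on $fL^p(\M)f$, and equal $T(x)$ on the off-diagonal corners by \eqref{corner}.
\end{proof}

We will use the Mackey--Gleason theorem of Bunce and Wright \cite{BW1}: if $\M$ has no summand of type $\mathrm I_2$, then every bounded, finitely additive map from the projections of $\M$ into a Banach space extends to a bounded linear map on $\M$.

\begin{proposition}\label{jordan}
Let $T$ be bounded and separating on the positive cone. Then $K$ and $J$ extend to normal Jordan homomorphisms from $\M$ into $\N$, and
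\begin{equation}\label{module}
T(ax+xa)=K(a)T(x)+T(x)J(a),\qquad a\in\M,\ x\in L^p(\M).
\end{equation}
\end{proposition}

\begin{proof}
If $e_\alpha\uparrow e$ and $x\in eL^p(\M)e$, then $T(e_\alpha xe_\alpha)\to T(x)$. Hence $J$ and $K$ are completely additive on projections. By Lemma \ref{support}, they extend uniquely to $*$-homomorphisms on each abelian von Neumann subalgebra of $\M$. This defines $J(a)$ and $K(a)$ for self-adjoint $a$, with $J(a^2)=J(a)^2$ and $K(a^2)=K(a)^2$. For such $a$, \eqref{module} follows from \eqref{proj} by continuity. It remains to show that $J$ and $K$ are additive on self-adjoint elements. Their complex linear extensions will then be Jordan homomorphisms, and will be normal by complete additivity.

We have $J(az)=J(a)J(z)$ for central projections $z$, and likewise for $K$. By complete additivity, we may therefore work on each summand of a direct sum decomposition of $\M$. So we may assume that $\M$ either has no summand of type $\mathrm I_2$ or has a faithful normal tracial state $\tau$. In the first case, the Bunce--Wright theorem applies, and the bounded linear extensions it provides agree with ours by the spectral theorem.

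In the second case, $D=\tau^{1/p}$ commutes with $\M$. Let $y=T(D)$. For a projection $e$, the decomposition $y=T(eD)+T((1-e)D)$ shows that $T(eD)=K(e)y=yJ(e)$. Hence
$$
T(aD)=K(a)y=yJ(a)
$$
for all self-adjoint $a$. Since $\M D$ is dense in $L^p(\M)$, it follows that $s_r(y)=J(1)$ and $s_l(y)=K(1)$. The additivity of $a\mapsto T(aD)$ now implies that of $J$ and $K$.
\end{proof}

We next describe bimodule maps. For isometries, a result of this kind underlies the main theorem of \cite{JRS}, where the conditional expectation is obtained by extrapolation in $p$. We use an analytic continuation argument instead.

\begin{proposition}\label{bimodule}
Let $\lambda,\pi\colon\M\to\N$ be normal $*$-homomorphisms. Let $R\colon L^p(\M)\to L^p(\N)$ be a bounded map such that $s_l(R)=\lambda(1)$, $s_r(R)=\pi(1)$ and
$$
R(axb)=\lambda(a)R(x)\pi(b),\qquad a,b\in\M,\ x\in L^p(\M).
$$
Then $R=wS$, where $S$ is a standard map over $\pi$, $w^*w=\pi(1)$ and $ww^*=\lambda(1)$.
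\end{proposition}

\begin{proof}
If $z$ is a central projection with $\pi(z)=0$, then $R$ vanishes on $zL^p(\M)$, and so $\lambda(z)=0$. Hence we may assume that $\pi$ is injective.

Choose normal states $\varphi_j$ on $\M$ whose supports $e_j$ are orthogonal and sum to $1$. Set $D_j=\varphi_j^{1/p}$ and let $R(D_j)=w_jk_j$ be the polar decomposition. Since $\M D_j$ is dense in $L^p(\M)e_j$, every $R(x)\pi(e_j)=R(xe_j)$ lies in the closure of $\lambda(\M)R(D_j)$. As $s_r(R)=\pi(1)$, this gives $w_j^*w_j=\pi(e_j)$. Similarly, $w_jw_j^*=\lambda(e_j)$. Thus $w=\sum_jw_j$ is a partial isometry from $\pi(1)$ onto $\lambda(1)$.

Let $\psi_j=k_j^p\in\N_*^+$. Then $\varphi=\sum_j\varphi_j$ and $\psi=\sum_j\psi_j$ are normal semifinite faithful weights on $\M$ and on $\pi(1)\N\pi(1)$, respectively. We claim that their modular groups satisfy
\begin{equation}\label{modular}
\sigma_t^\psi\circ\pi=\pi\circ\sigma_t^\varphi,\qquad t\in\mathbb R.
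\end{equation}

Fix a finite set of indices, and let $e$, $D$ and $k$ be the corresponding sums of the $e_j$, $D_j$ and $k_j$. Then $y=R(D)$ satisfies $\abs{y}=k$ and $s(k)=\pi(e)$. On $e\M e$, set $\alpha_t(a)=D^{it}aD^{-it}=\sigma^\varphi_{t/p}(a)$. If $a\in e\M e$ is entire for $\alpha$, then $Da=\alpha_{-i}(a)D$, and hence
$$
y\pi(a)=\lambda(\alpha_{-i}(a))y.
$$
Apply this to $\alpha_{i}(a^*)=\alpha_{-i}(a)^*$ and take adjoints. This gives $y^*\lambda(a)=\pi(\alpha_{-i}(a))y^*$. Combining the two relations, we obtain
\begin{equation}\label{square}
k^2\pi(a)=\pi(\alpha_{-2i}(a))k^2
\end{equation}
for all entire $a\in e\M e$. Let $P_n=\chi_{[1/n,n]}(k)$, a projection in the core of $\N$, and consider the entire function
$$
G(\zeta)=P_nk^{-i\zeta}\,\pi(\alpha_\zeta(a))\,k^{i\zeta}P_n.
$$
It is bounded on horizontal strips. By \eqref{square} applied to $\alpha_\zeta(a)$, we have $G(\zeta-2i)=G(\zeta)$. So $G$ is constant, by Liouville's theorem. Letting $n\to\infty$, we find that $\pi(\alpha_t(a))=k^{it}\pi(a)k^{-it}=\sigma^\psi_{t/p}(\pi(a))$ for real $t$. The elements $a$ under consideration, as the finite set varies, are $w^*$-dense in $\M$. This proves \eqref{modular}.

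The weight $\psi\circ\pi$ is semifinite, because $\psi(\pi(e_j))<\infty$ for all $j$. By \eqref{modular} and Takesaki's theorem \cite[Theorem IX.4.2]{Ta}, there is a faithful normal conditional expectation $E$ from $\pi(1)\N\pi(1)$ onto $\pi(\M)$ with $\psi\circ E=\psi$, and $\psi\circ\pi$ has the same modular group as $\varphi$. By the Pedersen--Takesaki theorem \cite{PT}, it follows that $\psi\circ\pi=\varphi(h\,\cdot)$ for a nonsingular positive operator $h$ affiliated with the center of $\M$. Compressing by $e_j$ gives $\psi_j\circ\pi=\varphi_j(h\,\cdot)$ and $\psi_j\circ E=\psi_j$.

If $z$ is a central projection, then $\pi(z)$ commutes with $k_j$ by \eqref{square}. Hence
$$
\varphi_j(hz)=\psi_j(\pi(z))=\norm{R(D_jz)}_p^p\leq\norm{R}^p\varphi_j(z).
$$
Taking for $z$ the spectral projections of $h$, we see that $h\leq\norm{R}^p$.

Let $S$ be the standard map with data $(\pi,E,h)$. Then $\psi_j=\varphi_j\circ\Psi$, that is, $k_j=S(D_j)$. Therefore
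$$
R(D_ja)=wk_j\pi(a)=wS(D_ja),\qquad a\in\M.
$$
The elements $D_ja$ span a dense subspace of $L^p(\M)$, so $R=wS$.
\end{proof}

The following splitting is an analogue for modules of the Jacobson--Rickart decomposition of Jordan homomorphisms \cite{JR}. For bijective separating maps between tracial spaces, compare \cite[Proposition 3.3]{LMZ3}.

\begin{proposition}\label{splitting}
Let $K$ and $J=\pi+\sigma$ be normal Jordan homomorphisms from $\M$ into $\N$. Let $T\colon L^p(\M)\to L^p(\N)$ be a bounded map satisfying \eqref{module}, with $s_l(T)=K(1)$ and $s_r(T)=J(1)$. Then
$$
T=w(S_1+S_2),
$$
where $w^*w=J(1)$, $S_1$ is standard over $\pi$ and $S_2$ is anti-standard over $\sigma$.
\end{proposition}

\begin{proof}
Let $z$ be a central projection. If $x=zx$, then $2T(x)=K(z)T(x)+T(x)J(z)$, which forces $T(x)=K(z)T(x)J(z)$. Using this for $z$ and $1-z$, we obtain
\begin{equation}\label{central}
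T(zx)=K(z)T(x)=T(x)J(z),\qquad x\in L^p(\M).
\end{equation}
By continuity, \eqref{central} holds for every central $z\in\M$.

Let $K=\lambda+\mu$ be the decomposition of $K$ into its multiplicative and anti-multiplicative parts. Set $q_1=\lambda(1)$, $q_2=\mu(1)$, $r_1=\pi(1)$ and $r_2=\sigma(1)$. Write $\Lambda_a(x)=ax+xa$. If $c=[a,b]=ab-ba$, then $[\Lambda_a,\Lambda_b](x)=cx-xc$. Two applications of \eqref{module} therefore give
\begin{align*}
T(cx-xc)&=[K(a),K(b)]T(x)-T(x)[J(a),J(b)]\\
&=(\lambda(c)-\mu(c))T(x)-T(x)(\pi(c)-\sigma(c)).
\end{align*}
Combining this with \eqref{module} for $c$, we get
\begin{equation}\label{comm}
T(cx)=\lambda(c)T(x)+T(x)\sigma(c),\qquad T(xc)=\mu(c)T(x)+T(x)\pi(c).
\end{equation}

In particular, $q_2T(cx)r_1=0$ and $q_1T(xc)r_2=0$. By Lemma \ref{offdiag}, $1-z_1$ is a finite sum of products of commutators. Hence $q_2T(x)r_1=q_1T(x)r_2=0$ for $x\in(1-z_1)L^p(\M)$. The same is true for $x\in z_1L^p(\M)$, by \eqref{central} and the convention $\mu(z_1)=\sigma(z_1)=0$. Thus $T=T_1+T_2$, where $T_i(x)=q_iT(x)=T(x)r_i$. Note that $s_l(T_i)=q_i$ and $s_r(T_i)=r_i$.

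Consider the identities
\begin{align*}
T_1(ax)&=\lambda(a)T_1(x),&T_1(xa)&=T_1(x)\pi(a),\\
T_2(ax)&=T_2(x)\sigma(a),&T_2(xa)&=\mu(a)T_2(x).
\end{align*}
The elements $a$ for which they hold for all $x$ form a subalgebra of $\M$. It contains the commutators by \eqref{comm} and $z_1\M$ by \eqref{central}, so it equals $\M$ by Lemma \ref{offdiag}. We may therefore apply Proposition \ref{bimodule} to $T_1$, and to the map $x^\circ\mapsto T_2(x)$ on $L^p(\M^{op})$. This gives $T_i=w_iS_i$ with $w_i^*w_i=r_i$ and $w_iw_i^*=q_i$. Take $w=w_1+w_2$.
\end{proof}

\begin{theorem}\label{structure}
For a bounded map $T\colon L^p(\M)\to L^p(\N)$, the following are equivalent.
\begin{itemize}
\item[(i)] $T$ is separating.
\item[(ii)] $T$ is separating on the positive cone.
\item[(iii)] There is a normal Jordan homomorphism $J=\pi+\sigma\colon\M\to\N$ such that $T=w(S_1+S_2)$, where $w^*w=J(1)$, $S_1$ is standard over $\pi$ and $S_2$ is anti-standard over $\sigma$.
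\item[(iv)] $T$ satisfies \eqref{form} for some admissible triple $(w,\Phi,J)$.
\end{itemize}
The triple is unique, and every admissible triple occurs. Moreover, the central elements attached to $S_1$ and $S_2$ are $h_1=\Phi(\pi(1))$ and $h_2=\Phi(\sigma(1))$, and
\begin{equation}\label{normT}
\norm{T(x)}_p^p=\tr\bigl(\Phi(1)\abs{x}^p\bigr),\qquad x\in L^p(\M).
\end{equation}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Propositions \ref{jordan} and \ref{splitting}.

Assume (iii). The maps $S_1$ and $S_2$ are separating, since the embeddings $\iota$ are $*$-homomorphisms. Their ranges lie in orthogonal corners of $L^p(\N)$, both below $w^*w$. This gives (i), as well as $\norm{T(x)}_p^p=\tr((h_1+h_2)\abs{x}^p)$, where $h_i$ is the central element attached to $S_i$. Let $\Psi_i$ be the map attached to $S_i$ and set $\Phi=\Psi_1+\Psi_2$. By \eqref{standard} and the orthogonality of the supports, $(w,\Phi,J)$ is admissible and \eqref{form} holds. Also $\Phi(\pi(1))=h_1$, $\Phi(\sigma(1))=h_2$ and $\Phi(1)=h_1+h_2$. This proves (iv) and \eqref{normT}.

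Now let $(w,\Phi,J)$ be any admissible triple. The preadjoint $\Phi_*\colon L^1(\M)\to L^1(\N)$ is positive, and $s_l(\Phi_*)=s_r(\Phi_*)=s(\Phi)=J(1)$. Dualizing (b) shows that $\Phi_*$ satisfies \eqref{module} with $K=J$. Proposition \ref{splitting}, applied with exponent $1$, gives $\Phi_*=u(S_1'+S_2')$ with $u^*u=J(1)$. For positive $\varphi$, we have $(S_1'+S_2')(\varphi)=\abs{\Phi_*(\varphi)}=\Phi_*(\varphi)$. Hence $\Phi=\Psi_1+\Psi_2$, where $\Psi_i$ is attached to $S_i'$. Let $S_1,S_2$ be the maps on $L^p(\M)$ with the same data as $S_1',S_2'$. Then $w(S_1+S_2)$ satisfies \eqref{form}. So every admissible triple occurs, and (iv) implies (iii).

For uniqueness, note that $\varphi\circ\Phi=\abs{T(\varphi^{1/p})}^p$ determines $\Phi$. Then \eqref{form} determines $w$ on the projections $s(\varphi\circ\Phi)$, whose supremum is $w^*w$. Finally, suppose that $J$ and $J'$ both satisfy (a) and (b). For self-adjoint $a$, set $y=J(a)-J'(a)$. Subtracting the two instances of (b) gives $\Phi(y^2)=0$. Since $y\in s(\Phi)\N s(\Phi)$, we obtain $y=0$.
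\end{proof}

\begin{remark}
In the semifinite case, $J$ is the Jordan homomorphism of the factorization $T(x)=wBJ(x)$ of \cite{LMZ,HRW}. Indeed, in both descriptions $J(e)$ is the right support of the restriction of $T$ to $eL^p(\M)e$.
\end{remark}

The next result completes the proof of Theorem A. We state it in the form used in \cite{Sh}.

\begin{corollary}\label{isometries}
Let $T\colon L^p(\M)\to L^p(\N)$ be a linear isometry, and assume either that $p\neq2$ or that $T$ is positive. Then $T$ is separating and $\Phi(1)=1$. Moreover, $J$ is injective, $P=J\circ\Phi$ is a normal positive projection onto $J(\M)$, and
\begin{equation}\label{typical}
T(\varphi^{1/p})=w(\varphi\circ J^{-1}\circ P)^{1/p},\qquad\varphi\in\M_*^+.
\end{equation}
Conversely, let $J\colon\M\to\N$ be an injective normal Jordan homomorphism, let $P$ be a normal positive projection from $\N$ onto $J(\M)$ with $P(1)=J(1)$, and let $w^*w=J(1)$. Then \eqref{typical} defines a linear isometry for every $0<p<\infty$.
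\end{corollary}

\begin{proof}
For $0<p\neq2<\infty$, Raynaud and Xu \cite{RX} proved that $x,y\in L^p(\M)$ are disjoint if and only if
$$
\norm{x+y}_p^p+\norm{x-y}_p^p=2\bigl(\norm{x}_p^p+\norm{y}_p^p\bigr).
$$
So $T$ is separating in this case. If $p=2$ and $T$ is positive, then disjoint positive $x,y$ satisfy $\tr(T(x)T(y))=0$, whence $T(x)T(y)=0$. Thus Theorem \ref{structure} applies in both cases, and \eqref{normT} gives $\Phi(1)=1$. Taking $y=1$ in (b), we get $\Phi\circ J=I_{\M}$. The first part follows.

For the converse, set $\Phi=J^{-1}\circ P$. This is a normal unital positive map with $\Phi\circ J=I_\M$. For self-adjoint $a\in\M$ and $y\in\N$, Kadison's inequality applied to $tJ(a)+y$ reads
$$
t\,\Phi(J(a)y+yJ(a))+\Phi(y^2)\geq t\,(a\Phi(y)+\Phi(y)a)+\Phi(y)^2,\qquad t\in\mathbb R.
$$
This forces (b). Iterating (b) gives $\Phi(J(a)yJ(a))=a\Phi(y)a$. Taking $y=1-q$, where $q=s(\Phi)\leq J(1)$, we find that $(1-q)J(a)q=0$. So $q$ commutes with $J(\M)$, and $(wq,\Phi,qJ(\cdot))$ is admissible. The associated map satisfies \eqref{typical}, and it is isometric by \eqref{normT}.
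\end{proof}

We close this section by showing that the boundedness assumption is usually redundant.

\begin{proposition}\label{automatic}
If the abelian summand of $\M$ is finite dimensional, then every linear map $T\colon L^p(\M)\to L^p(\N)$ which is separating on the positive cone is bounded.
\end{proposition}

\begin{proof}
We may assume that $\M$ has no abelian summand. Below, $C$ denotes various constants depending only on $p$. With $\Lambda_a(x)=ax+xa$, identity \eqref{proj} gives $\norm{T\Lambda_e(x)}_p\leq C\norm{T(x)}_p$ for every projection $e$.

Let $v=ev(1-e)$ be an off-diagonal contraction. The elements
$$
s_\pm=(e-vv^*)^{1/2}-(1-e-v^*v)^{1/2}\pm(v+v^*)
$$
are self-adjoint unitaries, so $v+v^*$ is the difference of the two projections $(1+s_\pm)/2$. The same argument applies to $iv$. Hence $\norm{T\Lambda_v(x)}_p\leq C\norm{T(x)}_p$. Since $2vx=\Lambda_v(x)+[\Lambda_e,\Lambda_v](x)$, we obtain $\norm{T(vx)}_p\leq C\norm{T(x)}_p$. By Lemma \ref{offdiag},
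$$
\norm{T(ax)}_p\leq C\norm{a}_\infty\norm{T(x)}_p,\qquad a\in\M,\ x\in L^p(\M).
$$

Suppose that $\norm{x_n}_p\leq2^{-n}$, and let $x=(\sum_nx_n^*x_n)^{1/2}\in L^p(\M)$. Then $x_n=a_nx$ for some contractions $a_n$, so the sequence $(T(x_n))$ is bounded. Hence $T$ is bounded.
\end{proof}

\begin{remark}
The hypothesis is necessary, by a classical construction (see \cite{Sc}). Suppose that $z_1\M$ is infinite dimensional. Take disjoint nonzero $x_n\in L^p(z_1\M)^+$ with a convergent sum $x_0$, and an ultrafilter $\mathcal U$ of projections of $z_1\M$ containing $\sum_{n\geq k}s(x_n)$ for every $k\geq1$. The elements of $L^p(\M)$ annihilated by some member of $\mathcal U$ form a dense subspace. It omits $x_0$ and contains at least one of any two disjoint elements. A nonzero linear functional vanishing on it is separating and unbounded.
\end{remark}

\section{Completely bounded and $S^1$-bounded separating maps}

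In this section we prove Theorem B and draw its consequences. We treat the two norms of Section 2 together, by setting
$$
\gamma=\abs{p-2}\ \text{ for }L^p(\M\otimes M_m)\qquad\text{and}\qquad\gamma=p\ \text{ for }L^p(\M;S^1_m).
$$
The following lemma extends \cite[Lemma 4.4]{LMZ3} to arbitrary algebras and gives the exact constant for each $m$.

\begin{lemma}\label{transpose}
Let $m\geq1$, and let $x$ range over the $m\times m$ matrices with entries in $L^p(\M)$.
\begin{itemize}
\item[(i)] We always have $\norm{x^t}^p\leq m^\gamma\norm{x}^p$.
\item[(ii)] If $\M$ is of type $\mathrm I_n$, then $\norm{x^t}^p\leq n^\gamma\norm{x}^p$.
\item[(iii)] If $k\leq m$ and $\M\neq\{0\}$ has no summand of type $\mathrm I_n$ with $n<k$, then $\norm{x^t}^p\geq k^\gamma\norm{x}^p$ for some $x\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For the first norm, we show that $\norm{x}_p$ lies between the $\ell^2$-norm and the $\ell^p$-norm of the array $(\norm{x_{ij}}_p)_{i,j}$. For Schatten classes, this is due to Bhatia and Kittaneh \cite{BK}. Let $f_j=1\otimes E_{jj}$ and $r=p/2$.

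If $r\geq1$, we apply the triangle inequality in $L^r$ to $xx^*=\sum_jxf_jx^*$, and the contractive pinching $y\mapsto\sum_jf_jyf_j$ to $x^*x$. This gives
\begin{equation}\label{columns}
\norm{x}_p^2\leq\sum_j\norm{xf_j}_p^2,\qquad\sum_j\norm{xf_j}_p^p\leq\norm{x}_p^p.
\end{equation}
If $r<1$, both inequalities are reversed. For the second one, this is the subadditivity of $\norm{\cdot}_r^r$. For the first one, we need $\sum_j\norm{c_j}_r\leq\norm{c}_r$ whenever $c=\sum_jc_j$ with $c_j\geq0$. To see this, write $c_j=c^{1/2}a_jc^{1/2}$ with $a_j\geq0$ and $\sum_ja_j=s(c)$. H\"older's inequality gives $\norm{c_j}_r\leq\norm{c}_r^{1-r}\tr(c^ra_j)$, and we sum over $j$.

Applying \eqref{columns}, or its reverse, to $x$ and then to the adjoint of each $xf_j$ proves the claim. The $\ell^2$-norm and the $\ell^p$-norm of the array are invariant under transposition, and they differ by a factor of at most $m^{\abs{1-2/p}}$. This proves (i) for the first norm.

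For the second norm, we use the Werner--Holevo maps \cite{WH}
$$
W_\pm(x)=\tfrac12\bigl(\Tr x\otimes I_m\pm x^t\bigr)=\tfrac14\sum_{i,j}(E_{ij}\pm E_{ji})\,x\,(E_{ij}\pm E_{ji})^*,
$$
which are completely positive. Let $A,B$ be as in \eqref{block}. Apply $W_+$ to each block of this positive matrix, apply $W_-$ to each block of the positive matrix obtained by replacing $x$ with $-x$, and add. We get
$$
\begin{pmatrix}\Tr A\otimes I_m&x^t\\(x^t)^*&\Tr B\otimes I_m\end{pmatrix}\geq0.
$$
By \eqref{block}, $\norm{x^t}\leq m\norm{x}$.

(ii) For the second norm, this is \cite[Lemma 4.4(i)]{LMZ3}. For the first one, write $\M=\mathcal A\otimes M_n$ with $\mathcal A$ abelian. Transposing both matrix factors is a trace preserving anti-automorphism of $\mathcal A\otimes M_n\otimes M_m$. Hence $x^t$ has the same norm as the transpose of $x$ in the factor $M_n$. Now apply (i) to $n\times n$ matrices over $\mathcal A\otimes M_m$.

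(iii) The algebra $\M$ contains nonzero matrix units $(v_{ij})_{1\leq i,j\leq k}$. Choose a positive $D\in v_{11}L^p(\M)v_{11}$ with $\norm{D}_p=1$. Set $x_{ij}=v_{i1}Dv_{1j}$ for $i,j\leq k$, and $x_{ij}=0$ otherwise. Then
$$
x=kV(D\otimes E_{11})V^*,\qquad V=k^{-1/2}\sum_{i\leq k}v_{i1}\otimes E_{i1},
$$
where $V^*V=v_{11}\otimes E_{11}$. A direct computation also gives $\abs{x^t}=\sum_{i,l\leq k}x_{ll}\otimes E_{ii}$. For the first norm, we thus have $\norm{x}_p^p=k^p$ and $\norm{x^t}_p^p=k^2$. So $x$ works if $p\leq2$, and $x^t$ works if $p\geq2$.

For the second norm, taking $A=B=x$ in \eqref{block} gives $\norm{x}^p\leq\norm{\Tr x}_p^p=k$. Consider any factorization $x_{ji}=\sum_la_{il}b_{lj}$ of $x^t$, and set $\alpha=\sum_{i,l}a_{il}a_{il}^*$ and $\beta=\sum_{l,j}b_{lj}^*b_{lj}$. Since $v_{1j}x_{ji}v_{i1}=D$ for $i,j\leq k$, we have
$$
k^2D=\sum_{i,j\leq k}\sum_l(v_{1j}a_{il})(b_{lj}v_{i1}).
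$$
H\"older's inequality for a row times a column yields
$$
k^2\leq\Bignorm{\sum_jv_{1j}\alpha v_{j1}}_p^{1/2}\Bignorm{\sum_iv_{1i}\beta v_{i1}}_p^{1/2}.
$$
By pinching,
$$
\Bignorm{\sum_jv_{1j}\alpha v_{j1}}_p\leq\sum_j\norm{v_{jj}\alpha v_{jj}}_p\leq k^{1-1/p}\norm{\alpha}_p,
$$
and likewise for $\beta$. Hence $\norm{x^t}^p\geq k^{p+1}\geq k^p\norm{x}^p$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $T=w(S_1+S_2)$ as in Theorem \ref{structure}, and let $E_1,E_2$ be the conditional expectations attached to $S_1,S_2$. The map $\pi\oplus\sigma$ is an injective normal $*$-homomorphism on $s(h_1)\M\oplus(s(h_2)\M)^{op}$. Further, $E_1+E_2$ is a faithful normal conditional expectation from $J(1)\N J(1)$ onto its range. If $\iota$ is the associated embedding, then
$$
T(y)=w\,\iota\bigl(h_1^{1/p}y,\,(h_2^{1/p}y)^\circ\bigr),\qquad y\in L^p(\M),
$$
as one checks on positive elements. By Lemma \ref{norms}, for either norm and any $m\times m$ matrix $x$,
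\begin{equation}\label{key}
\norm{[T(x_{ij})]}^p=\norm{h_1^{1/p}x}^p+\norm{h_2^{1/p}x^t}^p.
\end{equation}

Let $H=\norm{h_1+d_m^\gamma h_2}_\infty$ and let $\varepsilon>0$. Choose a finite partition of $1$ into nonzero central projections $f_\nu$, together with integers $k_\nu\leq m$ and numbers $c_{1\nu},c_{2\nu}\geq0$, such that
$$
d_mf_\nu=k_\nu f_\nu,\qquad c_{i\nu}f_\nu\leq h_if_\nu\leq(c_{i\nu}+\varepsilon)f_\nu\quad(i=1,2).
$$
With $\delta=\varepsilon(1+m^\gamma)$, we then have
$$
H-\delta\leq\max_\nu\,(c_{1\nu}+k_\nu^\gamma c_{2\nu})\leq H.
$$

Either $k_\nu=m$ or $f_\nu\M$ is of type $\mathrm I_{k_\nu}$. So $\norm{f_\nu x^t}^p\leq k_\nu^\gamma\norm{f_\nu x}^p$, by parts (i) and (ii) of Lemma \ref{transpose}. Using \eqref{key} and parts (i) and (ii) of Lemma \ref{norms}, we deduce that
$$
\norm{[T(x_{ij})]}^p\leq\sum_\nu\bigl(c_{1\nu}+k_\nu^\gamma c_{2\nu}+\delta\bigr)\norm{f_\nu x}^p\leq(H+\delta)\norm{x}^p.
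$$
Conversely, take $\nu$ attaining the above maximum. The algebra $f_\nu\M$ has no summand of type $\mathrm I_n$ with $n<k_\nu$. Part (iii) of Lemma \ref{transpose} thus provides $x=f_\nu x\neq0$ such that
$$
\norm{[T(x_{ij})]}^p\geq c_{1\nu}\norm{x}^p+c_{2\nu}\norm{x^t}^p\geq(H-\delta)\norm{x}^p.
$$
Letting $\varepsilon\to0$ proves the two formulas. Assertions (i) and (ii) follow by letting $m\to\infty$.
\end{proof}

We can now extend the main theorem of \cite{LMZ3} to arbitrary von Neumann algebras. Recall that $z\M$ is subhomogeneous if and only if $z\leq z_1+\cdots+z_n$ for some integer $n$.

\begin{corollary}\label{surjective}
Let $T\colon L^p(\M)\to L^p(\N)$ be a bounded surjective separating map, and consider the following conditions.
\begin{itemize}
\item[(i)] $T$ is $S^1$-bounded.
\item[(ii)] $\M=\M_1\oplus\M_2$, where $J$ is multiplicative on $\M_1$ and $\M_2$ is subhomogeneous.
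\item[(iii)] $T$ is completely bounded.
\end{itemize}
Then \textup{(i)} is equivalent to \textup{(ii)} for $1\leq p<\infty$, and \textup{(ii)} is equivalent to \textup{(iii)} for $0<p\neq2<\infty$.
\end{corollary}

\begin{proof}
The range of $S_2=\sigma(1)w^*T$ is $\sigma(1)L^p(\N)$, which is closed. Hence multiplication by $h_2^{1/p}$ has closed range on $L^p(\M)$. By the open mapping theorem, $h_2\geq\delta s(h_2)$ for some $\delta>0$. So each of the two criteria of Theorem B says that $s(h_2)\M$ is subhomogeneous. This is equivalent to (ii), because $J$ is multiplicative on $z\M$ exactly when $zh_2=0$.
\end{proof}

The next statement extends the criteria of \cite{LMZ2} to arbitrary algebras. It also weakens the $2$-isometry assumption of \cite{JRS} to $2$-contractivity.

\begin{corollary}
Let $T\colon L^p(\M)\to L^p(\N)$ be a separating isometry. Then
$$
\norm{T}_2^p=1+(2^{\abs{p-2}}-1)\norm{h_2}_\infty
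\qquad\text{and, if }p\geq1,\qquad
\norm{T}_{S^1_2}^p=1+(2^p-1)\norm{h_2}_\infty.
$$
In particular, if $p\neq2$ and $\norm{T}_2\leq1$, or if $p\geq1$ and $\norm{T}_{S^1_2}\leq1$, then $J$ is multiplicative and $T$ is a complete isometry.
\end{corollary}

\begin{proof}
We have $h_1+h_2=1$ and $h_2z_1=0$, so $h_1+d_2^\gamma h_2=1+(2^\gamma-1)h_2$. If $h_2=0$, then $\sigma=0$, and \eqref{key} shows that all the amplifications of $T$ are isometric.
\end{proof}

For $p=1$, Theorem B gives $\norm{T}_{cb}=\norm{T}_{S^1}$ for every bounded separating map. For $p>1$, conditions (i) and (iii) of Corollary \ref{surjective} are no longer equivalent once surjectivity is dropped. To see this, we adapt the construction of \cite[Example 4.10]{LMZ3}.

\begin{example}
Let $h_1,h_2$ be any positive central elements of $\M$ with $h_2z_1=0$. The map
$$
T\colon L^p(\M)\to L^p(\M\oplus\M^{op}),\qquad T(x)=\bigl(h_1^{1/p}x,\,(h_2^{1/p}x)^\circ\bigr),
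$$
is separating, and its central elements are $h_1$ and $h_2$. Thus every such pair occurs in Theorem B.

Now let $1<p<\infty$ and $\M=\bigoplus_{n\geq2}M_n$. Take $h_2=(n^{-\abs{p-2}})_{n\geq2}$ and $h_1=1-h_2$. Then $T$ is an isometry, and Theorem B gives
$$
\norm{T}_{cb}^p=\sup_{n\geq2}\bigl(2-n^{-\abs{p-2}}\bigr)\leq2.
$$
However $n^p\norm{h_2z_n}_\infty=n^{p-\abs{p-2}}\to\infty$, so $T$ is not $S^1$-bounded.
\end{example}

\end{document}
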